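\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\bilip}{bilip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{The Cost of Bilipschitz Extension\\ from Separated Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant with which an $L$-bilipschitz mapping of an $r$-separated $R$-net of $\R^d$ to $\R^d$ can be extended to the whole space. For bounded $L$ and $d\geq3$ we show that its exact order is $1+(L-1)R/r$. For $d=2$ the same holds up to a squared logarithm. We also construct $L$-bilipschitz mappings of $\Z^2$ all of whose extensions have bilipschitz constant at least $cL^{11/3}$.
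\end{abstract}

\section{Introduction}
This article concerns the quantitative side of a question of Alestalo, Trotsenko and V\"ais\"al\"a~\cite[4.4(ii)]{ATV}: does every bilipschitz mapping of a separated net of $\R^d$, $d\geq2$, to $\R^d$ have a bilipschitz extension to $\R^d$? The answer is now known to be yes. Our aim is to find out how large the constant of the extension has to be.

Dymond and Kalu\v{z}a~\cite[Theorem~1.1]{DK} reduced the question to the integer lattice. After a rescaling, their theorem says the following. If $L$-bilipschitz mappings of $\Z^d$ extend with constant $C_d(L)$, then $L$-bilipschitz mappings of $r$-separated $R$-nets extend with constant
\begin{equation}\label{eq:DK}
16\,C_d\bigl(c_d(R/r)^2L\bigr),
\end{equation}
where $c_d$ depends only on $d$. In~\cite{DK2} they solved the planar problem with $C_2(L)=10^{20000}L^{6000}$. Lebedeva~\cite[Section~14]{Leb} has recently given a solution in every dimension, with a bound polynomial in $R/r$ for fixed $d$ and $L$. She first finds a bilipschitz homeomorphism at bounded distance from the given mapping, and then corrects its values on the net. The first step rests on work of Sullivan~\cite{Sul} and of Tukia and V\"ais\"al\"a~\cite{TV}; a form of it also appears in Petrunin's problem collection~\cite{Pet}.

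For some other sets the optimal order of the constant is known. Kovalev showed that planar extension from a line~\cite{Kov12}, and from a circle to its disc~\cite{Kov19}, costs only an absolute factor. For nets there are two parameters to consider, $L$ and $R/r$.

\subsection*{Main Results}
For $L,\rho\geq1$ let $E_d(L,\rho)$ be the least $K$ with the following property: whenever $A\subseteq\R^d$ is an $r$-separated $R$-net with $R/r\leq\rho$, every $L$-bilipschitz mapping $A\to\R^d$ has a $K$-bilipschitz extension $\R^d\to\R^d$. The infimum is attained, by the Arzel\`a--Ascoli theorem, and dilations show that $E_d(L,\rho)\geq L$. Our first result gives the dependence on the net.

\begin{thm}\label{thm:main}
Let $d\geq2$, $1\leq L\leq L_0$, $\rho\geq1$ and $s:=1+(L-1)\rho$. Then
\[
\frac{s}{65}\leq E_d(L,\rho)\leq
\begin{cases}
C(d,L_0)\,s&\text{if }d\geq3,\\
C(2,L_0)\,s\log^2(1+s)&\text{if }d=2.
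\end{cases}
\]
Furthermore, for all $L\geq1$ and with $C$ depending only on $d$,
\[
E_d(L,\rho)\leq
\begin{cases}
C\,E_d(L,2)^{2d+7}\rho&\text{if }d\geq3,\\
C\,E_2(L,2)^{22}\rho\log^2(1+\rho)&\text{if }d=2.
\end{cases}
\]
\end{thm}

By \eqref{eq:DK} we have $E_d(L,2)\leq16\,C_d(4c_dL)$. So in the reduction to the lattice, the ratio $R/r$ can be taken out of the argument of $C_d$. For $d\geq3$ it becomes a linear factor, which is best possible. In the plane, the exponent of $R/r$ given by \cite{DK,DK2} falls from $12000$ to $1$, apart from the logarithm.

The second result concerns the dependence on $L$.

\begin{thm}\label{thm:lower}
There is $c>0$ such that for every $L\geq1$ there is an $L$-bilipschitz mapping $f\colon\Z^2\to\R^2$ for which every homeomorphism $F$ of $\R^2$ extending $f$ satisfies
\[
\lip(F)\geq cL^{11/3}.
\]
\end{thm}

The upper bounds in Theorem~\ref{thm:main} come from our third result, in which $A$ need not be a net.

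\begin{thm}\label{thm:correct}
Let $d\geq2$, let $A\subseteq\R^d$ be $r$-separated, and let $f\colon A\to\R^d$ be $L$-bilipschitz with $\norm{f(x)-x}\leq T$ for all $x\in A$. Put $s:=1+T/r$. Then $f$ has an extension $F\colon\R^d\to\R^d$ with
\[
\bilip(F)\leq
\begin{cases}
CL^{d+1}s&\text{if }d\geq3,\\
CL^{8}s\log^2(1+s)&\text{if }d=2,
\end{cases}
\]
where $C$ depends only on $d$.
\end{thm}

This also sharpens \cite[Theorem~1.2]{DK}. In the notation used there, $G^{-1}\circ f$ moves no point by more than $(1+M_1M_2)T$. Hence for $d\geq3$ the bound $d^{125d}M_1^{26d}M_2^{27d}T^{15d}$ can be replaced by $CM_1^{d+2}M_2^{d+3}T$.

\subsection*{Remarks on Theorems~\ref{thm:main} and \ref{thm:lower}}
Two questions are left open. We do not know whether the logarithm is needed in the plane. Nor do we determine the order of growth in $L$ in any dimension: Theorem~\ref{thm:lower} is a lower bound only.

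The first pair of upper bounds in Theorem~\ref{thm:main} uses two earlier results, which are needed nowhere else.
\begin{enumerate}[(A)]
\item $E_d(L,2)<\infty$ for all $d\geq2$ and $L\geq1$. This is in the preprint~\cite[Section~14]{Leb}, and for $d=2$ in~\cite{DK2}.
\item There are $\delta,C>0$, depending only on $d$, such that $E_d(1+\varepsilon,2)\leq1+C\varepsilon$ for $0\leq\varepsilon\leq\delta$. This is the linear extension theorem for sturdy sets~\cite{ATV}, applied to $1$-separated $2$-nets, which are sturdy with a uniform constant.
\end{enumerate}

\subsection*{Strategy for the proofs of the main theorems}
Bilipschitz constants multiply under composition. To obtain a linear bound in Theorem~\ref{thm:correct}, we therefore move all the points in one step, and we move them in groups.

For $d\geq3$ (Section~\ref{s:tubes}) each group and its image are placed in a tube of length about $T/r$, and the tubes are pairwise disjoint. A single quarter-turn inside a tube then carries out any required rearrangement. The turn is a relative of the swapping mappings of~\cite[Section~3]{DK}. The routing of the tubes follows ideas of Kolmogorov and Barzdin~\cite{KB} and of Valiant and Brebner~\cite{VB}.

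The plane has no room for such tubes. In Section~\ref{s:plane} we instead surround corresponding clusters of $A$ and $f(A)$ by short nested curves, and fill in between them with Kovalev's theorem. The curves come from a redrawing of the grid, in the spirit of Pach and Wenger~\cite{PW}.

The lower bounds are proved in Section~\ref{s:lower}. For Theorem~\ref{thm:lower} we show that an extension with small Lipschitz constant would give a random drawing of $K_{3,3}$ in which disjoint edges do not meet. Applying planarity to a random sample is a familiar device in combinatorial geometry; see~\cite{CS}.

The passage from Theorem~\ref{thm:correct} to nets is short, so we give it now.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
After rescaling, $A$ is a $(1/\rho)$-separated $1$-net. Let $f\colon A\to\R^d$ be $L$-bilipschitz. A maximal $1$-separated subset $A_0$ of $A$ is a $2$-net. Put $M:=E_d(L,2)$, and let $G$ be an $M$-bilipschitz extension of $f|_{A_0}$. By invariance of domain, $G$ is onto. The mapping $g:=G^{-1}\circ f$ is $M^2$-bilipschitz and fixes $A_0$ pointwise.

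Given $x\in A$, write $g(x)-x=tu$ with $t\geq0$ and $\norm u=1$. Choose $b\in A_0$ within distance $2$ of $x-4u$. Then $\langle x-b,u\rangle\geq2$ and $\norm{x-b}\leq6$, so
\[
M^4\norm{x-b}^2\geq\norm{g(x)-b}^2\geq\norm{x-b}^2+4t.
\]
Hence $t\leq9(M^4-1)$. Extend $g$ by Theorem~\ref{thm:correct} and compose with $G$. With $s':=1+9(M^4-1)\rho$, the resulting extension of $f$ has constant at most $CM^{2d+3}s'$ if $d\geq3$, and at most $CM^{17}s'\log^2(1+s')$ if $d=2$.

The second pair of bounds follows from $s'\leq9M^4\rho$. For the first pair, (A) and (B) give $M\leq1+C(d,L_0)(L-1)$. Thus $M$ and $s'/s$ are bounded in terms of $d$ and $L_0$.
\end{proof}

\section{Notation}
A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. It is an \emph{$R$-net} if every point of $\R^d$ is within distance $R$ of it. We write $\bilip(f):=\max\{\lip(f),\lip(f^{-1})\}$, and $B(x,r)$, $\cl B(x,r)$ for open and closed euclidean balls. The letters $C$ and $c$ stand for positive constants depending only on $d$, which may change from line to line.

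A mapping $F$ is \emph{pointwise $K$-Lipschitz} if
\[
\limsup_{y\to x}\frac{\norm{F(y)-F(x)}}{\norm{y-x}}\leq K
\]
at every point $x$ of its domain. Such bounds multiply under composition, and they survive gluing over a locally finite closed cover. A pointwise $K$-Lipschitz mapping of $\R^d$ is $K$-Lipschitz.

\begin{lemma}\label{lem:move}
Let the balls $B(x,\varrho)$, $x\in X$, be pairwise disjoint, and let $\norm{x^*-x}\leq\varrho/2$ for each $x\in X$. Then some $2$-bilipschitz homeomorphism of $\R^d$ takes every $x\in X$ to $x^*$.
\end{lemma}
\begin{proof}
Add to the identity the $\frac12$-Lipschitz mapping $z\mapsto\sum_{x}(1-\norm{z-x}/\varrho)_+(x^*-x)$.
\end{proof}

The next two sections prove the following special case of Theorem~\ref{thm:correct}.

\begin{prop}\label{prop:normal}
Let $T\geq4$ be a power of two, and let $f\colon A\to\R^d$ be $L$-bilipschitz with $\norm{f(x)-x}\leq T$ on $A$. Suppose that $A\cup f(A)\subseteq4\Z^d+(2,\dots,2)$. Then $f$ extends to $\R^d$ with bilipschitz constant at most $CL^dT$ if $d\geq3$, and at most $CL^6T\log^2T$ if $d=2$.
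\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Rescale so that $r=20dL$. Then $A$ and $f(A)$ are both $20d$-separated. Lemma~\ref{lem:move}, with $\varrho=4\sqrt d$, gives $2$-bilipschitz homeomorphisms $\alpha$ and $\beta$ which take $A$ and $f(A)$, respectively, into $4\Z^d+(2,\dots,2)$. The mapping $\beta\circ f\circ\alpha^{-1}$ is $4L$-bilipschitz on $\alpha(A)$ and moves no point by more than $CLs$. Apply Proposition~\ref{prop:normal} to it. For $d=2$, note that $\log^2(1+Ls)\leq CL\log^2(1+s)$.
\end{proof}

\section{Routing through tubes.}\label{s:tubes}
In this section $d\geq3$, and $A$, $f$, $L$, $T$ are as in Proposition~\ref{prop:normal}. A \emph{walk} is a finite sequence of points of $\Z^d$ in which consecutive points are at distance $1$. Its consecutive pairs are its \emph{steps}.

\begin{lemma}\label{lem:walks}
There are a partition of $A$ into sets $P_\pi$, and closed walks $W_\pi$ of at most $CT$ steps, such that $W_\pi$ visits all points of $P_\pi\cup f(P_\pi)$. Each point of $\Z^d$ is visited at most $CL^d$ times by all the walks together.
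\end{lemma}
\begin{proof}
Increasing $T$ by a bounded factor, assume that $T=\sigma^d$ for an integer $\sigma\geq2$. Divide $\Z^d$ into cubic blocks of side $\sigma$. For a pair of blocks $\pi=(Q,Q')$ put
\[
P_\pi:=A\cap Q\cap f^{-1}(Q'),
\]
and keep only those pairs for which this set is non-empty. The two blocks of a pair are within distance $T$ of each other. As $f$ is $L$-bilipschitz, each block occurs in at most $k:=CL^d$ pairs.

We connect $Q$ to $Q'$ as follows. Take $p\in Q$, $p'\in Q'$, and $z$ in a fixed lattice cube of side $T$ containing $Q$. Go from $p$ to $z$ by changing the coordinates $1,\dots,d$ in turn, and go from $p'$ to $z$ in the same way. The route has $2d$ legs, one of each of $2d$ types, and it stays within distance $CT$ of both blocks. The $i$th leg from $p$ lies on the line
\[
\{(z_1,\dots,z_{i-1},t,p_{i+1},\dots,p_d):t\in\R\}.
\]
Two legs of the same type, from different routes, \emph{conflict} if they meet. They then lie on the same line.

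Enumerate the pairs and choose the routes in order. For the current pair, take $p,p',z$ independently and uniformly at random. An earlier pair can produce a conflict with the $i$th leg from $p$ only if its first block is within distance $CT$ of $Q$ and has the same projection as $Q$ to the last $d-i$ coordinates. There are at most $Ck(T/\sigma)^i$ such pairs. Each produces a conflict with probability at most $T^{-(i-1)}\sigma^{-(d-i)}$. So the expected number of conflicts on this leg is at most
\[
Ck(T/\sigma)^i\,T^{-(i-1)}\sigma^{-(d-i)}=CkT\sigma^{-d}=Ck.
\]
The legs from $p'$ are treated alike, using second blocks. We may therefore fix a route having at most $Ck$ conflicts with the earlier ones.

If $N$ legs of one type pass through a point, the last of them to be chosen has at least $N-1$ conflicts with earlier routes. Hence every point lies on at most $Ck$ legs. Let $W_\pi$ start at $p$, tour $Q$ along a spanning tree, follow the route to $p'$, tour $Q'$, and return along the route. A tour has fewer than $2T$ steps and visits each point at most $C$ times.
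\end{proof}

Next we pull the walks apart. Let $D$ be the closed unit ball of $\R^{d-1}$.

\begin{lemma}\label{lem:tubes}
Suppose that a family of walks visits each point of $\Z^d$ at most $M$ times in total, and let $\eta:=1/(256dM)$. Then to each walk $x_0,\dots,x_{n+1}$ of the family one can assign an embedding $\Phi\colon[0,n]\times\eta D\to\R^d$ such that
\begin{enumerate}[(i)]
\item $\Phi$ and $\Phi^{-1}$ are pointwise $C$-Lipschitz;
\item the images of these embeddings are pairwise disjoint and form a locally finite family;
\item for $1\leq j\leq n$ there is $t\in[j-1,j]$ with $\Phi(\{t\}\times\eta D)\subseteq\cl B(x_j,1/4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step shares an endpoint with fewer than $4M$ other steps. So we can greedily colour all steps with $1,\dots,4M$ in such a way that steps with a common endpoint have different colours. Put $\delta:=8\eta$. Regard each step as a segment, and translate it by $(a\delta,\dots,a\delta)$, where $a$ is its colour. Note that $a\delta\leq1/(8d)$.

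Consider the visit $x_j$, where $1\leq j\leq n$, and let $a,b$ be the colours of its two steps. In the unit cube centred at $x_j$, the translated steps give two disjoint segments, each running from a face to a point near the centre. Join their inner ends by changing one coordinate at a time. In coordinates centred at $x_j$, every point of the resulting set has at least $d-1$ coordinates in $\{a\delta,b\delta\}$. Different visits to one lattice point have disjoint pairs of colours. Since $2(d-1)>d$, their sets are disjoint.

In each of these sets choose a simple path between its two points on the faces. It has length between $1/2$ and $2$, and it passes within distance $1/8$ of $x_j$. Concatenating, we obtain one simple path for each walk. These paths are pairwise disjoint and consist of edges of the grid $\delta\Z^d$.

Round every corner by a quarter circle of radius $\delta/2$. Let $\gamma$ parametrise the rounded path, running through the $j$th visit at constant speed during $[j-1,j]$. Let $\nu_1,\dots,\nu_{d-1}$ be an orthonormal normal frame which is constant on the straight parts and turns with the curve on the circular parts. Put
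\[
\Phi(t,y):=\gamma(t)+\sum_iy_i\nu_i(t).
\]
The image of $\Phi$ is a chain of straight and bent cylinders of radius $\delta/8$. There is one for each vertex of the path, and it lies in the cube of side $\delta$ centred at that vertex. Properties (i)--(iii) follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal} for $d\geq3$]
Let $W_\pi$ be a walk from Lemma~\ref{lem:walks}, with $n$ steps. Run through it three times and take one further step, obtaining a walk $x_0,\dots,x_{3n+1}$. Apply Lemma~\ref{lem:tubes} to all these walks, with $M\leq CL^d$. Reparametrise the tube of $\pi$ by
\[
\Psi_\pi\colon[-1,1]\times D\to\R^d,\qquad\Psi_\pi(u,v):=\Phi\bigl(\tfrac{3n}{2}(u+1),\eta v\bigr).
\]
Then $\Psi_\pi$ is pointwise $CT$-Lipschitz, and its inverse is pointwise $CL^d$-Lipschitz.

Fix a bilipschitz homeomorphism $\Theta$ of $\R^d$ which is the identity outside $B(0,\frac34)$ and which acts on $B(0,\frac12)$ as the quarter-turn
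\[
(u,v_1,v_2,\dots,v_{d-1})\mapsto(v_1,-u,v_2,\dots,v_{d-1}).
\]
For example, rotate through an angle depending on the distance from the origin. Define $G$ to be $\Psi_\pi\circ\Theta\circ\Psi_\pi^{-1}$ on each tube and the identity elsewhere. Then $G$ is a $CL^dT$-bilipschitz homeomorphism of $\R^d$.

Let $a\in P_\pi$. The middle run through $W_\pi$ visits both $a$ and $f(a)$. So there are $u,w\in[-\frac13,\frac13]$ such that the cross-sections of the tube at $u$ and $w$ lie in $\cl B(a,\frac14)$ and $\cl B(f(a),\frac14)$, respectively. Put
\[
a^*:=\Psi_\pi(u,we_1),\qquad f(a)^*:=\Psi_\pi(w,-ue_1).
\]
Since $\sqrt2/3<1/2$, we have $G(a^*)=f(a)^*$. Lemma~\ref{lem:move}, with $\varrho=1/2$, gives $2$-bilipschitz homeomorphisms $\alpha,\beta$ with $\alpha(a)=a^*$ and $\beta(f(a))=f(a)^*$ for all $a\in A$. The required extension is $\beta^{-1}\circ G\circ\alpha$.
\end{proof}

\section{Nesting curves in the plane.}\label{s:plane}
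Now $d=2$. We use the following theorem of Kovalev~\cite{Kov19}: a bilipschitz embedding $\gamma$ of the unit circle into $\R^2$ extends to an embedding $\Gamma$ of the closed unit disc with
\[
\lip(\Gamma)\leq C\lip(\gamma),\qquad\lip(\Gamma^{-1})\leq C\lip(\gamma^{-1}).
\]

A \emph{$\tau$-curve} is a simple closed curve made of edges of the grid $\tau\Z^2$. A \emph{base point} of such a curve is a grid vertex on it such that neither this vertex nor the \emph{opposite} point, half-way round the curve, is a corner. The \emph{standard mapping} between two curves with base points is the orientation-preserving homeomorphism of constant speed which matches the base points. A \emph{$(\tau,\ell)$-domain} is a compact connected region bounded by disjoint $\tau$-curves with base points, of total length at most $\ell$.

\begin{lemma}\label{lem:fill}
Let $\Omega$ be a $(\tau,\ell)$-domain and $\Omega'$ a $(\tau',\ell')$-domain, each with $k$ holes, where $1\leq k\leq16$. Fix a bijection between their holes. Then the standard mappings between corresponding boundary curves extend to a homeomorphism $\Omega\to\Omega'$ which is pointwise $C\ell'/\tau$-Lipschitz and whose inverse is pointwise $C\ell/\tau'$-Lipschitz.
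\end{lemma}
\begin{proof}
Let $\gamma_0=\gamma_{k+1}$ be the outer curve of $\Omega$, and let $\gamma_1,\dots,\gamma_k$ be the inner ones. For $i=0,\dots,k$ in turn, we join the opposite point of $\gamma_i$ to the base point of $\gamma_{i+1}$ by a simple arc through the interior of $\Omega$. The arcs will be disjoint, of length at most $C\ell$, and made of edges of a grid of spacing $c\tau$.

Each of the first $k$ arcs joins two different boundary components of what remains of the domain. So the remaining open set $U$ is connected whenever an arc is to be chosen. If the current grid has spacing $t$, the points of $U$ at $\ell^\infty$-distance $t/4$ from $\partial U$ form at most $k+1$ curves, of total length at most $C\ell$. From a leftmost vertex of each inner one, draw a horizontal segment to the left until it meets another. This gives a connected subgraph of the grid of spacing $t/4$, of length at most $C\ell$. Both required endpoints are one edge away from it, so we can extract the next arc.

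The arcs cut $\Omega$ into two Jordan domains, each bounded by all the arcs and by one half of every $\gamma_i$. Orient $\partial\Omega$ with $\Omega$ on its left. The domain to the left of the arcs then receives the halves that start at the base points. Cut $\Omega'$ in the same way. The boundaries of corresponding Jordan domains consist of $2k+2$ corresponding parts.

Parametrise each of the four Jordan curves by the unit circle, traversing its parts at constant speed on arcs of equal length. For $\Omega$, the speeds lie between $c\tau$ and $C\ell$. Two points of such a curve either lie on equal or consecutive grid edges, or are at distance at least $c\tau$. Hence the parametrisation is $C\ell$-Lipschitz and its inverse is $C/\tau$-Lipschitz. The same holds for $\Omega'$ with $\ell'$ and $\tau'$.

Extend the four parametrisations by Kovalev's theorem, and use them to map each half of $\Omega$ through the disc onto the corresponding half of $\Omega'$. The two mappings agree on the arcs and are standard on the boundary.
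\end{proof}

Let $A$, $f$, $L$ and $T=2^J$ be as in Proposition~\ref{prop:normal}. A \emph{dyadic square of level $j$} is a set $2^jn+\{0,\dots,2^j-1\}^2$ with $n\in\Z^2$. For $0\leq j\leq J$, a \emph{piece of level $j$} is a pair $v=(q,q')$ of such squares with
\[
P_v:=A\cap q\cap f^{-1}(q')\neq\emptyset.
\]
Under inclusion the pieces form a forest, in which each piece has at most $16$ children. The leaves correspond to the points of $A$. The roots have the form $(Q,Q+Te)$ with $e\in\{-1,0,1\}^2$. Each dyadic square occurs in at most $CL^2$ pieces.

\begin{lemma}\label{lem:nest}
There is $\tau>0$, depending only on $L$ and $J$, such that $1/\tau$ is an integer not exceeding $CL^2J$ and the following holds. There are pairwise disjoint $\tau$-curves $\gamma_v$, one for each piece, which avoid $\Z^2$ and satisfy:
\begin{enumerate}[(i)]
\item $\gamma_v$ has length at most $CL^4TJ$;
\item if the root above $v$ is $(Q,Q')$, then $\gamma_v$ lies in the interior of $\conv Q$;
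\item $\gamma_v$ surrounds $\gamma_w$ exactly when $w$ is a proper descendant of $v$, and it surrounds a point $a\in A$ exactly when $a\in P_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a dyadic square $Q$ of level $J$ which meets $A$, and consider only the pieces whose first square lies in $Q$. Note that $A$ avoids the four sides of $Q$. We redraw the grid graph on $Q$ so that the curves can be taken to be rectangles.

\paragraph{Two orderings.}
Enumerate $Q$ as $x_1,\dots,x_n$ along the Hilbert path. This is a path in the grid from the bottom left to the bottom right corner, in which every dyadic square is an interval. Call an edge of the grid \emph{upper} if it belongs to the path or lies on the same side of it as the top of $Q$, and \emph{lower} otherwise. By planarity, the index intervals of two edges of the same kind are nested or have disjoint interiors.

The set $f(A\cap Q)$ lies in the union of the nine squares $Q+Te$. Enumerate this union as $y_1,\dots,y_N$ so that every dyadic square of level at most $J$ in it is an interval, and put $\rank y_l:=l$.

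Give $x_i$ a height $h_i$ as follows. Put $h_i:=0$ on the bottom side of $Q$, and $h_i:=N+1$ on the rest of its sides. Otherwise put $h_i:=\rank f(a)$, where $a$ is the first point of $A$ in the smallest dyadic square that contains $x_i$ and meets $A$. Then:
\begin{itemize}
\item[$(*)$] On a dyadic square $p$ avoiding the sides of $Q$, the height is either constant or takes only values $\rank f(a)$ with $a\in A\cap p$.
\end{itemize}

\paragraph{The drawing.}
Draw $x_i$ at $(i,h_i)$. For an upper edge $x_ix_k$ with $i<k$, put
\[
H:=\max_{i\leq l\leq k}h_l,\qquad\lambda:=\frac1{10(k-i)},\qquad\mu:=\frac{k-i}{10n}.
\]
Draw this edge as the polygonal line through
\[
(i,h_i),\quad(i+\lambda,H+\mu),\quad(k-\lambda,H+\mu),\quad(k,h_k).
\]
It consists of two \emph{legs} and a \emph{flat part}. Draw lower edges in the same way, with the minimum in place of the maximum and $-\mu$ in place of $\mu$.

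Apart from common endpoints, an upper edge lies strictly above every upper edge nested in it. Similarly, a lower edge lies strictly below the path and below every lower edge nested in it. So this is a plane drawing. It has the same cyclic order of edges at each vertex, and the same outer cycle, as the standard drawing. Hence a homeomorphism $\phi$ of $\R^2$ takes it to the standard grid on $Q$. By the choice of heights on the sides of $Q$, the outer cycle surrounds the rectangle $[\frac32,n-\frac12]\times[\frac12,N+\frac12]$.

For a piece $v$ of level $j$, take the smallest axis-parallel rectangle containing the points $(i,h_i)$ with $x_i\in P_v$. Enlarge it on every side by $\frac14+\frac j{8J}$, and call the result $R_v$. Dyadic squares are intervals in both orderings, so the rectangles of distinct pieces of one level are disjoint. The rectangle of a child lies in the interior of that of its parent. All these rectangles lie inside the outer cycle.

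\paragraph{Crossings on an edge.}
Legs can cross only horizontal sides of $R_v$, and flat parts only vertical sides. So an edge crosses $\partial R_v$ at most six times. Let $v=(q,q')$. A leg at $x_i$ meets $R_v$ only if $x_i\in q$, and a flat part at height $H\pm\mu$ meets it only if $y_H\in q'$. Each of these conditions leaves at most $CL^2$ pieces of each level. So every edge carries at most $M$ crossings in all, for an integer $M\leq CL^2J$ depending only on $L$ and $J$.

\paragraph{Crossings on a rectangle.}
For an edge $x_ix_k$, let $p$ be the smallest dyadic square containing both ends. It contains all of $x_i,\dots,x_k$. A square of level $l$ arises in this way from at most $2^{l+1}$ edges. We claim that, for each side of $R_v$, the edges crossing that side give rise to at most $CL^4T/2^l$ squares $p$ of level $l$.

If the side is vertical, at abscissa $t$, then $i<t<k$. This leaves at most one square of each level.

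If the side is horizontal, at height $t$, then the height takes values on both sides of $t$ on $p$. At most $4T/2^l$ squares of level $l$ meet the sides of $Q$. By $(*)$, any other such $p$ contains $a,b\in A$ with
\[
\rank f(a)<t<\rank f(b).
\]
Let $Z$ be the union of the unit squares centred at the points $y_m$ with $m<t$. Then $f(a)$ is within distance $2L2^l$ of $\partial Z$. These points $y_m$ form a union of at most nine dyadic squares of level $J$ and at most three of each lower level, and those of level below $l$ lie in a single square of level $l$. Thus $\partial Z$ is covered by $CT/2^l$ discs of radius $2^l$. The points of $A$ whose images are within $2L2^l$ of one such disc form a set of diameter at most $CL^22^l$. This set meets at most $CL^4$ squares of level $l$, and the claim follows.

Summing over $l$, we find that $\partial R_v$ has at most $CL^4TJ$ crossings with the edges.

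\paragraph{Straightening.}
The curves $\phi(\partial R_v)$ avoid $\Z^2$ and satisfy (ii) and (iii). Each of them crosses the grid, since it separates two vertices. Put $\tau:=1/(12M)$. Slide the crossings along each unit edge, keeping their order, to points of $\tau\Z^2$ in its middle third.

Each unit square now contains at most $2M$ disjoint arcs. If we cut its boundary open at a corner, their endpoints span intervals which are pairwise nested or disjoint. Let the \emph{depth} of an arc be the length of the longest chain of these intervals contained in its own. Redraw an arc of depth $l$ so that it goes perpendicularly inwards for distance $l\tau$, follows the concentric square along its interval, and returns perpendicularly.

Since $l\tau\leq1/6$, the new arcs are disjoint, and each has length at most $5$. The redrawing can be effected by a homeomorphism preserving every unit square and fixing $\Z^2$, so (ii) and (iii) persist. Property (i) follows from the count of crossings.
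\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal} for $d=2$]
The mappings $f$ and $f^{-1}$ have the same forest of pieces, with the two squares of each piece interchanged. Lemma~\ref{lem:nest} therefore gives curves $\gamma_v$ around $P_v$ and curves $\gamma_v'$ around $f(P_v)$, with the same nesting. Put $\ell:=CL^4TJ$.

Around each point of $A$ in the source, and each point of $f(A)$ in the target, add the square of side $\tau$ centred at that point. We regard it as the only child of the corresponding leaf. All these curves are $(\tau/2)$-curves. As base points we take midpoints of edges of $\tau\Z^2$ on $\gamma_v$ and $\gamma_v'$. On these and all later squares we take the midpoint of the bottom side.

Let $F$ translate the small square around $a$ onto that around $f(a)$. On the region between $\gamma_v$ and the curves of its children, define $F$ by Lemma~\ref{lem:fill}. So far $F$ and $F^{-1}$ are pointwise $C\ell/\tau$-Lipschitz.

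It remains to map the region $X$ outside the root curves $\gamma_v$ onto the region $X'$ outside the root curves $\gamma_v'$. We pass through a fixed model. Choose nine rational points $p_e\in(0,1)^2$, for $e\in\{-1,0,1\}^2$, such that the moving points $p_e+te$ are distinct modulo $\Z^2$ at each time $t\in[0,1]$. Only a closed nowhere dense set of choices fails this. Take a smooth, periodic, time-dependent vector field equal to $e$ near $p_e+te+\Z^2$. Its time-one mapping $S$ is bilipschitz. There are small disjoint squares $D_e\subseteq(0,1)^2$, with rational vertices, such that $S$ is the translation by $e$ on $D_e+\Z^2$.

Let $Q=Tn+\{0,\dots,T-1\}^2$. Apply Lemma~\ref{lem:fill} to map the part of $X$ in $Q+[-\frac12,\frac12]^2$ onto $n+[0,1]^2$ with some of the squares $n+D_e$ removed, taking the curve of the root $(Q,Q+Te)$ to $\partial(n+D_e)$. On the outer boundary this mapping is the similarity $x\mapsto(x+(\frac12,\frac12))/T$. If there are no holes, use that similarity throughout. These mappings glue to an embedding $\psi$ of $X$. It is pointwise $C/\tau$-Lipschitz, and its inverse is pointwise $C\ell$-Lipschitz.

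Construct an embedding $\psi'$ of $X'$ in the same way, taking the target curve of $(Q,Q+Te)$ to $\partial(n+e+D_e)$. Then $S(\psi(X))=\psi'(X')$, and we put $F:=(\psi')^{-1}\circ S\circ\psi$ on $X$. On each root curve this is the standard mapping. Hence $F$ is a homeomorphism of $\R^2$ extending $f$, and
\[
\bilip(F)\leq C\ell/\tau\leq CL^6TJ^2.\qedhere
\]
\end{proof}

\section{Two lower bounds.}\label{s:lower}
The first lower bound comes from reflecting a small part of the net.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $r:=1/\rho$, and suppose that $r\leq t\leq1/16$. Let $A$ be a maximal $r$-separated subset of
\[
\cl B(0,t)\cup\{x:\norm x\geq1/2\}.
\]
Then $A$ is a $1$-net. Let $\sigma$ be a reflection in a hyperplane through the origin. Let $f$ be $\sigma$ on $A\cap\cl B(0,t)$ and the identity on the rest of $A$. Then $f$ is $(1+8t)$-bilipschitz.

Let $F$ be a $K$-Lipschitz homeomorphism extending $f$. It is within $(K+1)r$ of $\sigma$ on $\partial B(0,t)$, and within $(K+1)r$ of the identity on $\partial B(0,1)$. If $(K+1)r<t$, then the degree of $F$ at the value $0$ is $-1$ on $B(0,t)$ and $+1$ on $B(0,1)$. This is impossible, because $0$ has only one preimage. Hence
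\[
K\geq\max\{1,t\rho-1\}\geq t\rho/2.
\]

For $L\leq2$, use this with $t=(L-1)/16$. For $L\geq2$, take $t=1/16$ and multiply $f$ by $L/2$. In both cases we get $E_d(L,\rho)\geq(L-1)\rho/64$. If $r>t$, the same inequality follows from $E_d(L,\rho)\geq L$. Together with $E_d(L,\rho)\geq1$, this gives $65E_d(L,\rho)\geq s$.
\end{proof}

For Theorem~\ref{thm:lower} we use van Kampen's form of the non-planarity of $K_{3,3}$~\cite{vK}: under any continuous mapping of $K_{3,3}$ to $\R^2$, the images of some two vertex-disjoint edges meet.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each integer $m\geq10$ we construct $g\colon\Z^2\to\R^2$ with
\[
\lip(g)\leq C,\qquad\lip(g^{-1})\leq Cm,
\]
such that every homeomorphism extending $g$ has Lipschitz constant at least $cm^{4/3}$. This suffices. Indeed, $\sqrt m\,g$ is $C\sqrt m$-bilipschitz, and its extensions have Lipschitz constant at least $cm^{11/6}$, so we may take $m$ comparable to $L^2$. Bounded $L$ are covered by the identity, after decreasing $c$.

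\paragraph{The mapping.}
Let $\theta(x)\in[0,\pi]$ be the angle between $x$ and $e_1$. Put
\[
S:=[0,m]^2,\qquad\mathcal A_1:=\{2m\leq\norm x\leq3m\},\qquad\mathcal A_2:=\{4m\leq\norm x\leq5m\},
\]
and define
\[
h(x):=\begin{cases}
x+6me_1&\text{if }x\in S,\\
(\norm x-2m,\ m\theta(x)/\pi)&\text{if }x\in\mathcal A_1,\\
(m\theta(x)/\pi,\ \norm x-4m)&\text{if }x\in\mathcal A_2,\\
x&\text{if }\norm x\geq6m.
\end{cases}
\]
The upper and lower halves of both annuli are each mapped $C$-bilipschitzly onto $S$. A path across $\mathcal A_1$ is mapped to a path joining the left and right sides of $S$. A path across $\mathcal A_2$ is mapped to one joining the bottom and the top.

The four regions are at mutual distance at least $m/2$, and $h$ moves points by at most $Cm$. So $h$ is $C$-Lipschitz, and we extend it to a $C$-Lipschitz mapping of $\R^2$. For $x\in\Z^2$ let $\bar h(x)$ be a lattice point nearest to $h(x)$. Fix an absolute constant $C_0\geq1$ with $\lip(h)\leq C_0$ and $\norm{\bar h(x)-x}\leq C_0m$ for all $x\in\Z^2$. Put
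\[
g(x):=\bar h(x)+\frac{x-\bar h(x)}{10C_0m}.
\]
Then $\norm{g-\bar h}\leq1/10$ and $\norm{g-h}\leq1$ on $\Z^2$, so $\lip(g)\leq C_0+2$. If $\bar h(x)=\bar h(y)$, then $g(x)-g(y)=(x-y)/(10C_0m)$. Otherwise
\[
\norm{x-y}\leq3C_0m\norm{\bar h(x)-\bar h(y)}\leq4C_0m\norm{g(x)-g(y)}.
\]
Thus $\lip(g^{-1})\leq10C_0m$.

\paragraph{Connected sets attached to an extension.}
Let $H$ be a $K$-Lipschitz homeomorphism of $\R^2$ extending $g$; necessarily $K\geq1$. For $z\in\Z^2$ put $D_z:=\cl B(z,2C_0+2)$. Let $\mathcal F_z$ be the family of closed unit lattice squares which contain a point $u\in\mathcal A_1\cup\mathcal A_2$ with $\norm{h(u)-z}\leq1$. This family has at most $C$ members, and $H$ maps their corners into $D_z$. Hence the set
\[
\Gamma_z:=D_z\cup\bigcup_{q\in\mathcal F_z}H(\partial q)
\]
is path-connected. Let $Y:=(S+6me_1)\cap\Z^2$. We record three properties.
\begin{enumerate}[(a)]
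\item $\Gamma_z$ meets at most $CK$ of the discs $D_w$.
\item If $\Gamma_z$ meets $\Gamma_w$, then $\Gamma_z$ meets $D_w$ or $\Gamma_w$ meets $D_z$.
\item For all $y,y'\in Y$ there is $z=z(y,y')$ such that $\Gamma_z$ meets both $D_y$ and $D_{y'}$.
\end{enumerate}
Property (a) holds because each curve $H(\partial q)$ has length at most $4K$.

For (b), suppose that $H(\partial q)$ meets $H(\partial q')$, where $q\in\mathcal F_z$ and $q'\in\mathcal F_w$. As $H$ is injective, $q$ and $q'$ have a common corner, and its image lies in $D_z\cap D_w$.

For (c), note that $D_y$ contains both $H(y-6me_1)$ and $H(y)$. So $H^{-1}(D_y)$ contains a path $\alpha_y$ from $S$ to $\{\norm x\geq6m\}$. Take a subpath of $\alpha_y$ across $\mathcal A_1$ and a subpath of $\alpha_{y'}$ across $\mathcal A_2$. Their images under $h$ cross $S$ horizontally and vertically, so they meet. Thus $h(u)=h(u')$ for some $u\in\alpha_y\cap\mathcal A_1$ and $u'\in\alpha_{y'}\cap\mathcal A_2$. Let $z$ be a lattice point within distance $1$ of $h(u)$. Unit lattice squares containing $u$ and $u'$ belong to $\mathcal F_z$, and their boundaries meet $\alpha_y$ and $\alpha_{y'}$, respectively. This proves (c).

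\paragraph{A random drawing of $K_{3,3}$.}
Fix the choices $z(y,y')$. The set
\[
U(y,y'):=D_y\cup\Gamma_{z(y,y')}\cup D_{y'}
\]
is path-connected. Call $y$, $y'$ and $z(y,y')$ its \emph{centres}. By (a), it meets at most $CK$ of the discs $D_w$. By (b), if two such sets meet, then one of them meets the disc at a centre of the other.

Let $y,y'$ be independent and uniformly distributed in $Y$, which has at least $m^2$ points. If $z(y,y')=w$, then both $D_y$ and $D_{y'}$ meet $\Gamma_w$. So (a) gives
\[
\Pr[z(y,y')=w]\leq(CK/m^2)^2\qquad\text{for every }w\in\Z^2.
\]
A given lattice point is therefore a centre of $U(y,y')$ with probability at most $2/m^2+CK^2/m^4$. It follows that two independent copies of $U(y,y')$ meet with probability at most
\[
C\left(\frac K{m^2}+\frac{K^3}{m^4}\right).
\]

Now choose $y_1,y_2,y_3,y_1',y_2',y_3'\in Y$ independently and uniformly. Map $K_{3,3}$ to the plane with its vertices at these points and with the edge $y_iy_j'$ inside $U(y_i,y_j')$. Vertex-disjoint edges lie in independent copies of $U(y,y')$. By van Kampen's theorem, one of the $18$ pairs of such edges always meets. Hence
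\[
1\leq C\left(\frac K{m^2}+\frac{K^3}{m^4}\right),
\]
and so $K\geq cm^{4/3}$.
\end{proof}

\end{document}
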